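\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{A sharp Riemann--Hurwitz inequality for $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
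For every $n \geq 4$, we find the smallest fraction of its volume that a hyperbolic link complement can retain when it is filled to an orbifold with torsion orders at least $n$. The fraction is attained by the figure--$8$ knot marked $n$, and by nothing else. We deduce the optimal lower bound on the Gromov norm of a branched cover of an arbitrary link in a closed orientable $3$--manifold, in terms of the degree and the smallest branching index.
\end{abstract}

\maketitle

\section{Introduction}

Volume plays the role for hyperbolic $3$--manifolds that the Euler characteristic plays for surfaces. Both are multiplicative under covering maps. For surfaces, the Riemann--Hurwitz formula also says what happens under branching. If $S \to X$ is a degree $k$ cover of closed surfaces, branched over a finite set $B$ with hyperbolic complement, and every point above $B$ has branching index at least $n \geq 3$, then
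\begin{equation}\label{Eq:surfaces}
-\chi(S) \: \geq \: (1 - 3/n) \, k \, |\chi(X \setminus B)| .
\end{equation}
The constant is optimal, because of the thrice-punctured sphere. In dimension $3$ there is no formula of this kind, and the loss of volume under branching has to be estimated.

Several extremal problems for volume have been solved. Cao and Meyerhoff \cite{CM} found the smallest orientable cusped $3$--manifolds, and Gabai, Meyerhoff, and Milley \cite{GMM, Milley} found the smallest closed orientable one. Atkinson and Futer \cite{AF2} proved that the figure--$8$ knot marked $n \geq 4$ is the smallest orbifold whose torsion orders are all at least $n$. Each of these theorems gives a single number as a lower bound, however complicated the manifold or orbifold may be.

Here we prove that the figure--$8$ knot is extremal in a stronger sense. It minimizes the \emph{ratio} between the volume of an orbifold and the volume of the complement of its singular locus. This gives the three-dimensional counterpart of \eqref{Eq:surfaces}, with the optimal constant for every $n$. See Theorems \ref{Thm:main} and \ref{Thm:branched}.

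\subsection{Orbifolds}
Throughout, manifolds and orbifolds are orientable, and hyperbolic ones are complete and of finite volume. We write $X_\OO$ for the base space of an orbifold $\OO$, and $\Sigma_\OO$ for its singular locus. As in \cite{AF2}, $L_n$ is the class of hyperbolic $3$--orbifolds with $\Sigma_\OO \neq \emptyset$ whose torsion orders are at least $n$. For $n \geq 4$ and $\OO \in L_n$, the singular locus is a link, and $M_\OO = X_\OO \setminus \Sigma_\OO$ admits a hyperbolic metric of its own.

Let $\PP_n$ be the orbifold obtained by marking the figure--$8$ knot in $S^3$ with $n$. The complement of this knot has volume $2V_3 = 2.02988\ldots$, where $V_3$ denotes the volume of the regular ideal tetrahedron.

\begin{definition}
Set $c_n = \vol(\PP_n)/2V_3$ for $n \geq 4$, and $c_2 = c_3 = 0$.
\end{definition}

Thus $c_4 = 1/4$, $c_5 = 0.4617\ldots$, and $c_n \to 1$. See Table \ref{Tab:constants}.

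\begin{theorem}\label{Thm:main}
Let $n \geq 4$. Every $\OO \in L_n$ satisfies
\[
\vol(\OO) \: \geq \: c_n \vol(M_\OO),
\]
and equality holds only for $\OO = \PP_n$.
\end{theorem}

Since $\vol(M_\OO) \geq 2V_3$ by \cite{CM}, the main theorem of \cite{AF2} follows at once. This route needs neither the census of small cusped manifolds from \cite{GMM} nor a search through Dehn fillings.

Inequalities of this shape were known with smaller constants. Futer, Kalfagianni, and Purcell \cite{FKP} obtained $(1 - 4\pi^2/n^2)^{3/2}$ for knots when $n \geq 7$. Atkinson and Futer \cite[Proposition 3.5]{AF2} obtained a constant for every $n \geq 4$, reproduced in Table \ref{Tab:constants}, by combining a drilling estimate of Agol and Dunfield \cite{AST} with collar theorems from \cite{GM, GMMR}. See Viaggi \cite{Viaggi} for recent general bounds on drilling and filling.

We follow Atkinson and Futer in using the Agol--Dunfield estimate. That estimate is not sharp for $\PP_n$, so no universal collar theorem can make it yield $c_n$. Instead, we show that $\PP_n$ is isolated: every other orbifold has a collar wide enough for the estimate to \emph{exceed} $c_n$. See Theorem \ref{Thm:gap}.

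The tool for this is the method of polynomial trace identities due to Gehring and Martin \cite{GM}. Distances between elliptic axes in general Kleinian groups have been studied extensively, for instance in \cite{GMMR, Martin, Spectrum}, and Theorem \ref{Thm:gap} belongs to that line of work. Its analogue for cusps is Adams's characterization of the figure--$8$ knot by waist size \cite{Adams}. The version needed here is specific to link orbifolds and uniform in $n$, and we prove it by elementary inequalities.

Theorem \ref{Thm:main} does not address the best constant for hyperbolic orbifolds in $L_3$. Nor does it address the conjectures in \cite{AF1, AF2} about orbifolds with torsion of order $2$ or $3$.

\subsection{Branched covers}
Let $L$ be a link in a closed $3$--manifold $X$, and let $p \colon N \to X$ be a cover branched over $L$. The \emph{branching index} of a component of $p^{-1}(L)$ is the degree of $p$ on a small meridian disk. We write $\| \cdot \|$ for the Gromov norm, so that $V_3 \|M\| = \vol(M)$ when $M$ is hyperbolic.

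\begin{theorem}\label{Thm:branched}
Let $L$ be any link in a closed $3$--manifold $X$. Let $p \colon N \to X$ be a degree $k$ cover branched over $L$, such that every component of $p^{-1}(L)$ has branching index at least $n \geq 2$. Then
\[
\| N \| \: \geq \: c_n \, k \, \| X \setminus L \| .
\]
For every $n$, equality holds for the $n$--fold cyclic branched cover of the figure--$8$ knot.
\end{theorem}

The link need not be hyperbolic, the cover need not be regular, and the indices need not be equal. In the other direction, $\|N\| \leq k \|X \setminus L\|$, because Dehn filling does not increase the Gromov norm \cite{Thurston}. So once all indices are at least $4$, the degree and the link complement determine $\|N\|$ up to a factor of $4$.

\subsection{Symmetry groups}
Theorem \ref{Thm:main} also applies to the quotient of a manifold by a finite group. It gives a sharp bound on the volume gained by removing the fixed points, and it improves the estimates of \cite{AF2} for cusped manifolds. See Theorem \ref{Thm:symmetry}.

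\subsection{Organization}
Section \ref{Sec:link} collects the results about link orbifolds that we quote, and states the gap theorem for collars. Section \ref{Sec:traces} reduces that theorem to a question about a discrete subset of $\CC$. The question is answered for $n \geq 6$ in Section \ref{Sec:large}, and for $n = 4,5$ in Section \ref{Sec:small}. We compare volumes and prove Theorem \ref{Thm:main} in Section \ref{Sec:volume}. Sections \ref{Sec:branched} and \ref{Sec:symmetry} treat branched covers and symmetry groups.

\section{Link orbifolds}\label{Sec:link}

An orbifold $\OO$ is a \emph{link orbifold} if $\Sigma_\OO$ is a closed $1$--manifold. Its \emph{collar radius} $r(\OO)$ is the radius of the maximal embedded tube about $\Sigma_\OO$. Equivalently, $2r(\OO)$ is the least distance between two distinct singular axes in $\HH^3$. We need three known results.

\begin{lemma}[{\cite[Lemmas 2.2 and 2.4]{AF2}}]\label{Lem:relabel}
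Let $n \geq 4$ and $\OO \in L_n$. Then $\OO$ is a link orbifold. Changing all of its torsion orders to $n$ produces a hyperbolic orbifold $\OO'$, and $\vol(\OO') < \vol(\OO)$ unless $\OO' = \OO$.
\end{lemma}

The second result is the estimate of Agol and Dunfield \cite[Theorem 10.1]{AST}, combined with Przeworski's bound on the density of tube packings \cite{Przeworski}. For the orbifold version, see \cite[Proposition 4.3]{AF1} and the proof of \cite[Proposition 3.5]{AF2}.

\begin{proposition}\label{Prop:drill}
A hyperbolic link orbifold $\OO$ satisfies
\[
\frac{\vol(\OO)}{\vol(M_\OO)} \: \geq \: F(\cosh 2r(\OO)),
\quad \mbox{where} \quad
F(x) = \frac{(1 - x^{-2})^{3/2}}{1 + 0.91/x} .
\]
\end{proposition}

The function $F$ is increasing on $[1,\infty)$. The third result, based on \cite{GM, GMMR}, will be used only in Section \ref{Sec:small}.

\begin{proposition}[{\cite[Proposition 3.2]{AF2}}]\label{Prop:oldtube}
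Let $\OO$ be a hyperbolic link orbifold whose torsion orders all equal $n$. If $n = 4$, then $\cosh 2r(\OO) \geq 1.366$. If $n = 5$, then $\cosh 2r(\OO) \geq 1.84028$.
\end{proposition}

\begin{definition}\label{Def:mn}
For $n \geq 4$, let $s = 4 \sin^2(\pi/n)$ and
\[
m_n = \begin{cases}
2.97 & \text{if } n = 4, \\
2.84 & \text{if } n = 5, \\
2.3 + 0.42 \, s & \text{if } n \geq 6.
\end{cases}
\]
Note that $s = 2$ for $n=4$, that $s = 1.38196\ldots$ for $n = 5$, and that $s \leq 1$ for $n \geq 6$.
\end{definition}

\begin{theorem}\label{Thm:gap}
Let $\OO$ be a hyperbolic link orbifold whose torsion orders all equal $n \geq 4$. If $\OO \neq \PP_n$, then $\cosh 2r(\OO) > m_n / s$.
\end{theorem}

The proof occupies the next three sections, and has the following steps.
\begin{enumerate}
\item We record the relative positions of all pairs of singular axes in a discrete set $\Sp \subset \CC$. Short words in two rotations show that $\Sp$ is preserved by certain polynomials, away from their zeros (Lemma \ref{Lem:words}).
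\item Applying these polynomials to the element of $\Sp$ nearest the origin, we obtain a disk about the origin that misses $\Sp$ (Lemmas \ref{Lem:disk6} and \ref{Lem:disk45}).
\item Applying them to a closest pair of axes, we show that a thin collar forces this pair to satisfy the figure--$8$ relation (Proposition \ref{Prop:relation}).
\item In that case $\PP_n$ covers $\OO$, and a volume estimate shows that the cover is trivial.
\end{enumerate}

\section{Algebraic reduction}\label{Sec:traces}

In this section and the next two, $\OO = \HH^3/\Gamma$ is a link orbifold whose torsion orders all equal $n \geq 4$. Let $t = 2\cos(\pi/n)$, so that $t^2 = 4 - s$. A \emph{meridian} is a matrix in $SL_2(\CC)$ of trace $t$ that projects into $\Gamma$. Each singular axis carries exactly two meridians, which are mutually inverse.

Since $\Sigma_\OO$ is a link, distinct singular axes are disjoint. Each of them is also the axis of a loxodromic element of $\Gamma$, so by discreteness they share no endpoints. No element of $\Gamma$ reverses a singular axis, for such an element would be a half-turn about a line meeting that axis.

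For meridians $a$ and $b$, put
\[
u = u(a,b) = \tr (ab^{-1}) - 2 = -\det(a - b), \qquad v = \tr(ab) - 2 .
\]
Then $u + v = -s$, and replacing $b$ by $b^{-1}$ exchanges $u$ with $v$. If the suitably oriented axes lie at complex distance $\delta$, then $u = s \sinh^2(\delta/2)$ and $v = -s\cosh^2(\delta/2)$. Their real distance $d$ therefore satisfies
\begin{equation}\label{Eq:distance}
s \cosh d = |u| + |v| = m(v), \qquad \mbox{where} \quad m(z) = |z| + |z+s| .
\end{equation}

\begin{definition}
Let $\Sp$ be the set of numbers $u(a,b)$, where $a$ and $b$ are meridians with distinct axes. We call $(a,b)$ a \emph{closest pair} if $m(v) = \min m(\Sp) = s \cosh 2r(\OO)$ and $|v| \leq |u|$.
\end{definition}

The set $\Sp$ is invariant under $z \mapsto -s-z$, and it misses the interval $[-s,0]$. Since $\Sigma_\OO$ is compact, only finitely many $\Gamma$--orbits of pairs of axes lie within a given distance. Thus every bounded subset of $\Sp$ is finite, and closest pairs exist. For $j = 0,1,2$, define
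\[
\Phi_j = v^2 + (s-j) v + 1 .
\]
We will see that $\Phi_1$ is Riley's polynomial for the figure--$8$ knot \cite{Riley}. The identities in the next lemma are of the type introduced in \cite{GM}. We derive them because we need to know exactly when the resulting axes are distinct.

\begin{lemma}\label{Lem:words}
Let $v \in \Sp$ and $u = -s - v$. Then the following numbers lie in $\Sp$:
\begin{enumerate}
\item\label{Itm:A} $-uv$ and $uv - s$;
\item\label{Itm:B} $v(1+u)^2$ and $-s - v(1+u)^2 = u \, \Phi_2$;
\item\label{Itm:C} $u \, \Phi_1^2$, provided that $\Phi_1 \neq 0$;
\item\label{Itm:D} $-uv(2+u)^2$, provided that $n = 4$ or $n = 5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose meridians $a,b$ realizing $u$ and $v$, and put $T = \tr(ab) = 2+v$. For any $h \in SL_2(\CC)$,
\begin{equation}\label{Eq:commutator}
u(a, hah^{-1}) = \tr [a,h] - 2 = -\det(ah - ha).
\end{equation}
If $h$ projects into $\Gamma$ and this number is nonzero, then it lies in $\Sp$, because $h$ cannot reverse the axis of $a$.

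Taking $h = b$ gives $\tr[a,b] - 2 = 2t^2 + T^2 - t^2 T - 4 = -uv$, which proves \eqref{Itm:A}. Next let $g = ab^{-1}$, so that $\tr[a,g] = \tr[a,b]$ and $g^2 = (2+u)g - I$. Taking $h = g^2$ gives $-uv(2+u)^2$. For $n = 4$, we have $u \neq -2$ because $\Sp$ misses $[-2,0]$. For $n = 5$, we have $u \neq -2$ because otherwise $g$ would be a half-turn. This proves \eqref{Itm:D}.

We claim that $-1 \notin \Sp$. This is clear if $s \geq 1$, so suppose that $s < 1$ and $u = -1$. Then $g$ has trace $1$. It is therefore elliptic, and shares its axis with a meridian $c$. The traceless parts of $c$ and $g$ are proportional, and the square of the ratio is $(t^2 - 4)/(1 - 4) = s/3$. By \eqref{Eq:commutator}, $\Sp$ contains $-uv \cdot s/3 = s(1-s)/3$, a point of the interval $(0, 1-s)$. By \eqref{Itm:A}, $\Sp$ is invariant under $z \mapsto z(z+s)$. Iterating this map gives an infinite decreasing sequence of positive elements of $\Sp$, which is impossible. This proves the claim.

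For \eqref{Itm:B} and \eqref{Itm:C}, we use words $h$ such that $ha - bh$ is a scalar multiple $\lambda(a-b)$. For such a word, $u(hah^{-1}, b) = u \lambda^2$. If $\lambda \neq 0$, this number lies in $\Sp$ unless $ha = b^{-1}h$.

First let $h = ab$. The Cayley--Hamilton theorem gives $aba = Ta - b^{-1}$ and $bab = Tb - a^{-1}$, hence
\[
aba - bab = (T-1)(a-b).
\]
So $\lambda = 1+v$, which is nonzero by the claim. If $ha = b^{-1}h$, then taking traces gives $t(T-1) = t$, and so $v = 0$, which is false. Thus $u(1+v)^2 \in \Sp$. Exchanging $u$ and $v$ proves \eqref{Itm:B}.

Finally, let $h = ab^{-1}a^{-1}b$. Substituting $b^{-1}a^{-1} = TI - ab$ and $a^2b^2 = t^2 ab - t(a+b) + I$, we find
\begin{align}
ha - bh &= T(aba - bab) - (a^2b^2a - ba^2b^2) \notag \\
&= \big( T(T-1) - t^2(T-2) - 1 \big)(a-b) \: = \: \Phi_1 \cdot (a-b). \label{Eq:riley}
\end{align}
Here $\tr(ha) = t(1 - uv)$, whereas $b^{-1}h$ is conjugate to $b^{-1}$ and has trace $t$. So $ha \neq b^{-1}h$, and \eqref{Itm:C} follows.
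\end{proof}

All of our estimates use the real coordinates
\[
\tau = 2 \re v + s, \qquad \eps = |v|^2 - 1 .
\]
Since $v^2 + 1 = (\tau - s)v - \eps$, we have $\Phi_j = (\tau - j)v - \eps$. Direct expansion gives
\begin{align}
|u|^2 &= 1 + \eps + s\tau, \label{Eq:u} \\
|1+u|^2 &= 1 + \eps + (s-1)(\tau - 1), \label{Eq:u1} \\
|2+u|^2 &= 1 + \eps - (2-s)(\tau - 2), \label{Eq:u2} \\
|\Phi_j|^2 &= (\tau - j)^2 + (s-j)(\tau - j)\eps + \eps^2, \label{Eq:Phi} \\
|uv - s|^2 &= \left( \tfrac12 (|u|^2 + |v|^2) - s \right)^2 + (s - s^2/4)\tau^2 . \label{Eq:uvs}
\end{align}
As $|s - j| \leq 2$, the function $|\Phi_j|^2$ is convex in $(\tau,\eps)$. Its maximum on a rectangle is attained at a corner.

For a closest pair, write $m = m(v)$. By \eqref{Eq:u}, we have $s\tau = |u|^2 - |v|^2 \in [0, m^2]$, and
\begin{equation}\label{Eq:moduli}
|u| = \frac m2 + \frac{s\tau}{2m}, \qquad |v| = \frac m2 - \frac{s\tau}{2m} .
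\end{equation}
For fixed $\tau$, both expressions increase when $m$ is replaced by a larger number.

\begin{proposition}\label{Prop:relation}
If a closest pair satisfies $m \leq m_n$, then $\Phi_1 = 0$.
\end{proposition}

We prove this in Sections \ref{Sec:large} and \ref{Sec:small}. First we check that it suffices.

\begin{proof}[Proof of Theorem \ref{Thm:gap}]
Suppose that $\cosh 2r(\OO) \leq m_n/s$, and let $(a,b)$ be a closest pair. By Proposition \ref{Prop:relation}, $v$ is one of the two complex conjugate roots of $\Phi_1$.

The group $\pi_1(\PP_n)$ is generated by two meridians $a', b'$ satisfying $h'a' = b'h'$, where $h' = a'b'^{-1}a'^{-1}b'$. By \eqref{Eq:riley}, their parameter $v'$ is also a root of $\Phi_1$. An irreducible pair of matrices is determined up to conjugacy by their traces and the trace of their product. Hence $\langle a,b \rangle$ is conjugate to $\pi_1(\PP_n)$ by an isometry of $\HH^3$, and $\PP_n$ covers $\OO$.

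At a root of $\Phi_1$, we have $\eps = 0$ and $\tau = 1$. By \eqref{Eq:distance} and \eqref{Eq:u},
\[
\cosh 2r(\OO) = y_n := \big( 1 + \sqrt{1+s} \big)/s .
\]
Now $F(y_4) > 0.18$, $F(y_5) > 0.39$, and $F(y_n) \geq F(y_6) > 0.54$ for $n \geq 6$. In every case $F(y_n) > c_n/2$. Proposition \ref{Prop:drill} and the bound $\vol(M_\OO) \geq 2V_3$ from \cite{CM} give $\vol(\OO) > \vol(\PP_n)/2$. So the cover has degree $1$.
\end{proof}

\section{The case $n \geq 6$: Uniform estimates}\label{Sec:large}

In this section $0 < s \leq 1$. The first lemma is an elliptic form of the Shimizu--Leutbecher inequality. It is sharp for every $n \geq 6$, because the roots of $\Phi_1$ lie on the unit circle.

\begin{lemma}\label{Lem:disk6}
If $n \geq 6$, then $|z| \geq 1$ for all $z \in \Sp$.
\end{lemma}

\begin{proof}
Let $v \in \Sp$ have least modulus, and suppose that $e := -\eps > 0$. By minimality and parts \eqref{Itm:A} and \eqref{Itm:B} of Lemma \ref{Lem:words}, $|u| \geq 1$ and $|1+u| \geq 1$. By \eqref{Eq:u} and \eqref{Eq:u1}, this means that
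\[
e \leq s\tau \quad \mbox{and} \quad e \leq (1-s)(1-\tau).
\]
Thus $0 < \tau < 1$. Adding these inequalities with weights $1 - \tau$ and $\tau$ gives $e \leq \tau(1-\tau) \leq 1/4$. In particular, $1/|v| \leq 1.16$. Therefore
\[
|\Phi_1| \leq |v| \, (1 - \tau + 1.16 \, e), \qquad
|uv| \leq \tfrac12 (|u|^2 + |v|^2) \leq 1 - e + \tau/2 ,
\]
and so
\[
|u \, \Phi_1^2| \: \leq \: |v| \, (1 - e + \tau/2)(1 - \tau + 1.16 \, e)^2 .
\]
The last three factors have sum $3 - 1.5\tau + 1.32e < 3$, so their product is less than $1$. Also $\Phi_1 \neq 0$, since $|v| \neq 1$. By Lemma \ref{Lem:words}\eqref{Itm:C}, this contradicts the choice of $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:relation} for $n \geq 6$]
Suppose that $\Phi_1 \neq 0$. We will find an element of $\Sp$ of modulus less than $1$, contrary to Lemma \ref{Lem:disk6}. That lemma gives $\eps \geq 0$. Since $m \leq m_n \leq 2.72$, equation \eqref{Eq:moduli} gives
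\begin{equation}\label{Eq:vbound}
1 \leq |v| \leq 1.15 + (0.21 - \tau/5.44) s, \qquad |u| \leq 2.3 + 0.42 s - |v| .
\end{equation}

\smallskip
\emph{Case 1: $0 \leq \tau \leq 1/2$.}
Let $\rho = \eps + s\tau/2 = \frac12(|u|^2 + |v|^2) - 1$. By \eqref{Eq:moduli},
\[
0 \leq \rho \leq m_n^2/4 + (s/9.2)^2 - 1 \leq 0.33 + 0.54 s .
\]
Since $1 - uv = \Phi_0$, equation \eqref{Eq:Phi} gives
\[
|1 - uv|^2 = \rho^2 + (1 - s^2/4)\tau^2 \leq 0.3589 + 0.3564 s + 0.2291 s^2 \leq (0.6 + 0.38 s)^2 .
\]
Hence $|uv - s| \leq |1-uv| + 1 - s \leq 1.6 - 0.62 s$. Applying Lemma \ref{Lem:words}\eqref{Itm:B} to the element $uv - s \in \Sp$ shows that $(uv - s)(1 - uv)^2 \in \Sp$. Its modulus is at most $(1.6 - 0.62s)(0.6 + 0.38s)^2$. These three factors have sum $2.8 + 0.14s < 3$, so their product is less than $1$.

\smallskip
\emph{Case 2: $1/2 \leq \tau \leq 5/3$.}
We use the element $u\Phi_1^2$. By \eqref{Eq:vbound}, $|v| \leq 1.15 + 0.1181 s$, so $\eps \leq 0.33 + 0.28 s$.

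If $|v| > 1.15$, then \eqref{Eq:vbound} gives $\tau < 3/2$ and $|u| < 1.57$. By \eqref{Eq:Phi},
\[
|\Phi_1|^2 \leq \tfrac14 + \tfrac12 (1-s)\eps + \eps^2 \leq 0.5239 + 0.1598 s - 0.0616 s^2 < 0.623 ,
\]
and so $|u\Phi_1^2| < 0.98$.

If $|v| \leq 1.15$, then $\eps \leq 0.3225$ and $|u| \leq 1.72$. For $\tau \leq 1$, we have $|\Phi_1|^2 \leq \frac14 + \frac12 \eps + \eps^2$. For $\tau \geq 1$, we have $|\Phi_1|^2 \leq \frac49 + \eps^2$. Both bounds are less than $0.55$, so $|u\Phi_1^2| < 0.95$.

\smallskip
\emph{Case 3: $5/3 \leq \tau \leq 7/3$.}
We use the element $u\Phi_2$. By \eqref{Eq:vbound}, $|v| \leq 1.15 - 0.096 s$, so $\eps \leq 0.3225 - 0.21 s$. By \eqref{Eq:Phi}, $|\Phi_2| \leq |\tau - 2| + \eps$. Therefore
\[
|u\Phi_2| \leq (1.3 + 0.42 s)(0.656 - 0.21 s) < 0.86 .
\]

\smallskip
\emph{Case 4: $\tau \geq 7/3$.}
Now \eqref{Eq:vbound} gives $\eps \leq 0.3225$ and $s \leq 0.686$, hence $|u| \leq 1.59$. If $\tau$ were at least $2.6$, then \eqref{Eq:vbound} would give $s \leq 0.56$ and $\tau \leq 2|v| + s \leq 2.3 + 0.465 s < 2.6$. So $\tau < 2.6$. Since $2 - s \geq 1$, equation \eqref{Eq:Phi} gives $|\Phi_2| \leq \max \{ \tau - 2, \eps \} \leq 0.6$. Thus $|u\Phi_2| < 0.96$.
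\end{proof}

\section{The case $n = 4, 5$: Numerical estimates}\label{Sec:small}

For these two values of $n$, Proposition \ref{Prop:oldtube} and \eqref{Eq:distance} show that every $z \in \Sp$ satisfies
\begin{equation}\label{Eq:inner}
m(z) \geq 2.732 \quad (n = 4), \qquad m(z) \geq 2.543 \quad (n = 5).
\end{equation}
We will also use the following consequence of Lemma \ref{Lem:words}\eqref{Itm:B}:
\begin{equation}\label{Eq:mB}
m\big( v(1+u)^2 \big) = |v| \, |1+u|^2 + |u| \, |\Phi_2| .
\end{equation}

\begin{lemma}\label{Lem:disk45}
Every $z \in \Sp$ satisfies $|z| \geq 0.618$ if $n = 4$, and $|z| \geq 0.85$ if $n = 5$.
\end{lemma}

\begin{proof}
Let $v \in \Sp$ have least modulus. By parts \eqref{Itm:B} and \eqref{Itm:D} of Lemma \ref{Lem:words},
\begin{equation}\label{Eq:minimal}
|1+u| \geq 1 \quad \mbox{and} \quad |u| \, |2+u|^2 \geq 1 .
\end{equation}
If $n = 4$, then $2 + u = -v$. So $(|v| + 2)|v|^2 \geq 1$, which gives $|v| \geq 0.618$.

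Let $n = 5$, and suppose that $|v|^2 < 0.85^2 = 0.7225$. If $\tau \geq 2$, then \eqref{Eq:u} and \eqref{Eq:u2} give
\[
|u| \, |2+u|^2 \leq (0.7225 + 1.382 \, \tau)^{1/2} \big( 0.7225 - 0.618 \, (\tau - 2) \big).
\]
The right side is decreasing for $\tau \geq 2$, and is less than $1$ at $\tau = 2.36$. Hence $\tau < 2.36$. The first inequality of \eqref{Eq:minimal} reads $\eps + (s-1)(\tau - 1) \geq 0$, so $\tau > 1.72$ and $\eps > -0.52$. On this range, \eqref{Eq:u}--\eqref{Eq:Phi} give $|u| < 2$, $|1+u|^2 < 1.243$, and $|\Phi_2|^2 < 0.516$. Thus \eqref{Eq:mB} is less than $2.5$, contradicting \eqref{Eq:inner}.
\end{proof}

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & $\tau$ & $\eps$ & $|u| \leq$ & $|\Phi_1|^2 \leq$ & $|u\Phi_1^2| \leq$ \\
\hline
4 & $[0.56, 0.65]$ & $[0.27, 0.681]$ & 1.704 & 0.358 & 0.611 \\
4 & $[0.65, 0.9]$ & $[0.07, 0.604]$ & 1.789 & 0.315 & 0.564 \\
4 & $[0.9, 1.2]$ & $[-0.15, 0.398]$ & 1.890 & 0.279 & 0.528 \\
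4 & $[1.2, 1.45]$ & $[-0.31, 0.169]$ & 1.974 & 0.308 & 0.608 \\
\hline
5 & $[0.55, 0.8]$ & $[-0.278, 0.655]$ & 1.615 & 0.519 & 0.839 \\
5 & $[0.8, 1.3]$ & $[-0.278, 0.502]$ & 1.737 & 0.400 & 0.695 \\
5 & $[1.3, 1.6]$ & $[-0.278, 0.219]$ & 1.810 & 0.459 & 0.831 \\
\hline
\end{tabular}
\vspace{1ex}
\caption{The bounds on $\eps$ and $|u|$ come from \eqref{Eq:range5} and \eqref{Eq:range4}. The bound on $|\Phi_1|^2$ comes from evaluating \eqref{Eq:Phi} at the four corners of the rectangle.}
\label{Tab:boxes}
\end{table}

\begin{proof}[Proof of Proposition \ref{Prop:relation} for $n = 5$]
Suppose that $\Phi_1 \neq 0$. By \eqref{Eq:moduli} and Lemma \ref{Lem:disk45},
\begin{equation}\label{Eq:range5}
0.85 \leq |v| \leq 1.42 - 0.2433 \, \tau, \qquad |u| \leq 1.42 + 0.24331 \, \tau .
\end{equation}
In particular, $\eps \geq -0.2775$ and $\tau \leq 2.35$.

If $\tau \leq 0.55$, then $\frac12(|u|^2 + |v|^2) - s$ lies in $[-0.66, 0.66]$. By \eqref{Eq:uvs}, $|uv - s|^2 < 0.71 < 0.85^2$. If $0.55 \leq \tau \leq 1.6$, then Table \ref{Tab:boxes} shows that $|u\Phi_1^2| < 0.85$. Both conclusions contradict Lemma \ref{Lem:disk45}.

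If $1.6 \leq \tau \leq 2$, then
\[
|v| \leq 1.031, \quad |1+u|^2 \leq 1.445, \quad |u| \leq 1.907, \quad |\Phi_2|^2 \leq 0.18 .
\]
If $2 \leq \tau \leq 2.35$, then
\[
|v| \leq 0.934, \quad |1+u|^2 \leq 1.388, \quad |u| \leq 1.992, \quad |\Phi_2|^2 \leq 0.26 .
\]
In both cases \eqref{Eq:mB} is less than $2.32$, contradicting \eqref{Eq:inner}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:relation} for $n = 4$]
Suppose that $\Phi_1 \neq 0$. We have $2.732 \leq m \leq 2.97$, so \eqref{Eq:moduli} and Lemma \ref{Lem:disk45} give
\begin{equation}\label{Eq:range4}
\max \Big\{ 0.618, \, 1.366 - \frac{\tau}{2.732} \Big\} \leq |v| \leq 1.485 - \frac{\tau}{2.97},
\qquad |u| \leq 1.485 + \frac{\tau}{2.97} .
\end{equation}
In particular, $\tau \leq 2.575$.

\smallskip
\emph{Case 1: $\tau \leq 1.45$.}
If $\tau \leq 0.56$, then $\frac12(|u|^2 + |v|^2)$ lies in $[1.86, 2.241]$. By \eqref{Eq:uvs}, $|uv - s|^2 < 0.372 < 0.618^2$. If $\tau \geq 0.56$, then Table \ref{Tab:boxes} shows that $|u\Phi_1^2| < 0.618$. Both conclusions contradict Lemma \ref{Lem:disk45}.

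\smallskip
\emph{Case 2: $1.45 \leq \tau \leq 7/3$.}
By \eqref{Eq:mB} and \eqref{Eq:u1},
\begin{equation}\label{Eq:difference}
m\big( v(1+u)^2 \big) - m(v) = |v| \big( |v|^2 + \tau - 2 \big) - |u| \big( 1 - |\Phi_2| \big).
\end{equation}
Put $y = |v|$. By \eqref{Eq:range4}, $y < 1$ and $\tau - 2 \leq 2.4105 - 2.97 y$. So the first term on the right of \eqref{Eq:difference} is at most $y^3 - 2.97 y^2 + 2.4105 y$. On $[0,1]$, this cubic has maximum $0.594\ldots$, near $y = 0.57$. For the second term, the identities $|u|^2 = y^2 + 2\tau$ and $|\Phi_2|^2 = (\tau - 2)^2 + (1 - y^2)^2$ give the following bounds.
\[
\begin{array}{c|cccc}
\tau & [1.45, 1.6] & [1.6, 1.8] & [1.8, 2] & [2, 7/3] \\
\hline
y \geq & 0.780 & 0.707 & 0.618 & 0.618 \\
|u| \geq & 1.873 & 1.923 & 1.995 & 2.093 \\
|\Phi_2| \leq & 0.676 & 0.641 & 0.650 & 0.703 \\
|u|(1 - |\Phi_2|) \geq & 0.606 & 0.690 & 0.698 & 0.621
\end{array}
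\]
Thus \eqref{Eq:difference} is negative, which is impossible for a closest pair.

\smallskip
\emph{Case 3: $7/3 \leq \tau \leq 2.575$.}
By Lemma \ref{Lem:words}\eqref{Itm:D}, $z = v^3(v+2)$ lies in $\Sp$. We have $0.618 \leq |v| \leq 0.7$ and $|v+2| = |u| \leq 2.353$, so $|z| < 0.81$. Since $m$ is invariant under complex conjugation, we may estimate $m(z)$ assuming that $\operatorname{Im} v \geq 0$. From $1/6 \leq \re v \leq 0.2875$, we get
\[
62^\circ \leq \arg v \leq 76.3^\circ, \qquad 0 \leq \arg(v+2) \leq 18^\circ .
\]
Hence $186^\circ \leq \arg z \leq 247^\circ$, and $\re z \leq -0.39 \, |z|$. It follows that
\[
m(z) \leq |z| + \sqrt{|z|^2 - 1.56 \, |z| + 4} .
\]
The right side increases with $|z|$, and is less than $2.66$ at $|z| = 0.81$. This contradicts \eqref{Eq:inner}.
\end{proof}

\section{Estimates on the change in volume}\label{Sec:volume}

To deduce Theorem \ref{Thm:main} from Theorem \ref{Thm:gap}, it remains to compare two explicit numbers. The volume of $\PP_n$ is given by the formula
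\begin{equation}\label{Eq:fig8}
2V_3 - \vol(\PP_n) = \int_0^{2\pi/n} \arccosh(1 + \cos\theta - \cos 2\theta) \, d\theta ;
\end{equation}
see Mednykh and Rasskazov \cite{MR}. Numerical values for $n \leq 11$ appear in \cite[Table 1]{AF2}.

\begin{table}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & Constant in \cite{AF2} & $c_n \leq$ & $m_n/s \geq$ & $F(m_n/s) \geq$ \\
\hline
4 & 0.189 & 0.2500 & 1.4850 & 0.2505 \\
5 & 0.395 & 0.4618 & 2.0550 & 0.4621 \\
6 & 0.547 & 0.6017 & 2.7200 & 0.6026 \\
7 & 0.592 & 0.6955 & 3.4743 & 0.6960 \\
8 & 0.547 & 0.7606 & 4.3463 & 0.7620 \\
9 & 0.675 & 0.8073 & 5.3354 & 0.8096 \\
10 & 0.755 & 0.8418 & 6.4414 & 0.8447 \\
11 & 0.808 & 0.8679 & 7.6642 & 0.8711 \\
\hline
\end{tabular}
\vspace{1ex}
\caption{The optimal constant $c_n$, rounded up, and the lower bound $F(m_n/s)$ for all orbifolds other than $\PP_n$, rounded down. The second column is included only for comparison.}
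\label{Tab:constants}
\end{table}

\begin{lemma}\label{Lem:compare}
For all $n \geq 4$, we have $F(m_n/s) > c_n$.
\end{lemma}

\begin{proof}
For $n \leq 11$, see Table \ref{Tab:constants}. Assume that $n \geq 12$, so that $s < 0.268$.

In \eqref{Eq:fig8}, substitute $\sigma = 2 - 2\cos\theta$ and put $q = \sqrt{\sigma(3-\sigma)}$. Then $d\theta = d\sigma/\sqrt{\sigma(4-\sigma)}$, and the integrand becomes
\[
\arccosh(1 + q^2/2) = 2\arcsinh(q/2) \geq q (1 - q^2/24) \geq q(1 - \sigma/8).
\]
For $0 \leq \sigma \leq 1$, we also have $\sqrt{(3-\sigma)/(4-\sigma)} \geq \frac{\sqrt3}{2}(1 - \sigma/16)$. Hence
\[
2V_3 - \vol(\PP_n) \geq \frac{\sqrt3}{2} \int_0^s \Big( 1 - \frac{3\sigma}{16} \Big) d\sigma,
\quad \mbox{and so} \quad
c_n \leq 1 - 0.4266 \, s + 0.04 \, s^2 .
\]
On the other hand, $w = s/m_n$ satisfies $w \leq s(1 - 0.17 s)/2.3$. Therefore
\[
F(m_n/s) \geq \frac{1 - 1.5 \, w^2}{1 + 0.91 \, w} \geq 1 - 0.91 \, w - 0.68 \, w^2 \geq 1 - 0.3957 \, s - 0.062 \, s^2 .
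\]
Thus $F(m_n/s) - c_n \geq s(0.0309 - 0.102 \, s) > 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\OO \in L_n$, and let $\OO'$ be the orbifold of Lemma \ref{Lem:relabel}. Then $M_{\OO'} = M_\OO$. If $\OO' \neq \PP_n$, then Proposition \ref{Prop:drill}, Theorem \ref{Thm:gap}, and Lemma \ref{Lem:compare} give
\[
\vol(\OO) \geq \vol(\OO') \geq F(m_n/s) \vol(M_\OO) > c_n \vol(M_\OO).
\]
If $\OO' = \PP_n$, then $\vol(\OO) \geq \vol(\PP_n) = c_n \vol(M_\OO)$. By Lemma \ref{Lem:relabel}, this inequality is strict unless $\OO = \PP_n$.
\end{proof}

\section{Branched covers}\label{Sec:branched}

Two more steps lead to Theorem \ref{Thm:branched}. We first handle covers with unequal branching indices, and then pass from hyperbolic links to all links.

We use the following theorem of Boland, Connell, and Souto \cite{BCS}. If a hyperbolic $3$--manifold $M$ carries another complete finite-volume metric $g$, whose sectional curvatures are bounded below and are at most $-1$, then $\vol(M) \geq \vol(M,g)$. The smoothing in the next proof is in the style of Gromov and Thurston \cite{GT}.

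\begin{lemma}\label{Lem:unequal}
Let $\QQ$ be a hyperbolic link orbifold whose torsion orders all equal $n$. Let $N \to X_\QQ$ be a degree $k$ cover branched over $\Sigma_\QQ$, with all branching indices at least $n$. Then $N$ is hyperbolic, and $\vol(N) \geq k \vol(\QQ)$.
\end{lemma}

\begin{proof}
Pull back the metric of $\QQ$. The result has volume $k\vol(\QQ)$. On a tube $r \leq r_0$ about a branch curve of index $\lambda n$, it has the form
\[
dr^2 + f(r)^2 d\theta^2 + g(r)^2 dx^2, \qquad f = \lambda \sinh r, \quad g = \cosh r,
\]
where $\theta$ has period $2\pi$. Nothing needs to be done if $\lambda = 1$, so suppose that $\lambda > 1$.

Fix $\kappa < 1$ close to $1$, and let $\eta > 0$ be small. Enlarge the range of $r$ to $[-\eta, r_0]$. The function $\max\{ \sinh(r + \eta), \lambda \sinh r \}$ has one convex corner, which tends to $0$ with $\eta$. Replace $f$ by a smoothing of this function that satisfies $f'' \geq \kappa f$. Replace $g$ by a function equal to $\cosh(r+\eta)$ for $r \leq r_0/2$ and to $\cosh r$ near $r_0$. Once $\eta$ is small enough, we may arrange that $g'' \geq \kappa g$.

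The new metric is smooth along $r = -\eta$. Since $f', g' \geq 0$, we have $(f'g')' \geq \kappa (fg)'$, and hence $f'g' \geq \kappa fg$. The sectional curvatures lie between the least and the greatest of $-f''/f$, $-g''/g$, and $-f'g'/fg$. So they are at most $-\kappa$.

Doing this in every tube gives $N$ a complete, pinched negatively curved metric of finite volume. Thus $N$ is hyperbolic, by geometrization. The volume of the new metric tends to $k\vol(\QQ)$ as $\eta \to 0$. Rescaling and applying \cite{BCS} gives $\vol(N) \geq \kappa^{3/2} k \vol(\QQ)$. Now let $\kappa \to 1$.
\end{proof}

We also need standard properties of the Gromov norm \cite{Gromov, Soma, Thurston}. It vanishes on Seifert fibered and Sol manifolds. The sum of the norms of the components is unchanged by cutting along a sphere and capping off, or by cutting along an incompressible torus. Cutting along an arbitrary torus cannot decrease this sum.

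\begin{proof}[Proof of Theorem \ref{Thm:branched}]
For $n \geq 4$, the $n$--fold cyclic branched cover of the figure--$8$ knot has volume $n\vol(\PP_n)$, so equality holds. For $n = 2$ and $n=3$, this cover is spherical and Euclidean, respectively, so both sides vanish. The inequality is trivial for these two values. Assume from now on that $n \geq 4$, and let $\OO$ be the orbifold obtained by marking $L$ with $n$.

No sphere in $X$ meets $L$ transversely in exactly one point. Indeed, the cover would be trivial over the complementary disk, forcing a branching index of $1$. Thus $\OO$ contains no bad $2$--suborbifold. Since $n \geq 4$, its only spherical $2$--suborbifolds are spheres meeting $L$ in $0$ or $2$ points, and its only Euclidean $2$--suborbifolds are tori disjoint from $L$.

Let $S$ be a sphere meeting $L$ in $0$ or $2$ points. Cut $(X,L)$ along $S$ and cone off the two boundary spheres. The preimage of $S$ is a union of spheres, so the same operation upstairs produces a new degree $k$ branched cover, with indices at least $n$. This does not change $\|N\|$. If $S$ misses $L$, it does not change $\|X \setminus L\|$ either. If $S$ meets $L$ twice, the old link exterior is obtained from the new one by attaching a circle bundle along tori, so $\|X \setminus L\|$ does not decrease. Finitely many such operations make every component of $\OO$ irreducible \cite{BMP}. We may therefore assume that $\OO$ is connected and irreducible.

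By geometrization for orbifolds \cite{BMP, KL}, a family of incompressible tori cuts $\OO$ into geometric pieces $\QQ$. We claim that the preimages of these tori are incompressible in $N$. If $\QQ$ is hyperbolic, then $p^{-1}(\QQ)$ has incompressible boundary by Lemma \ref{Lem:unequal}. Any other piece with boundary is Seifert fibered, and carries a Euclidean or $\HH^2 \times \mathbb{R}$ metric with totally geodesic boundary. The pullback of this metric has cone angles at least $2\pi$ along geodesics. It is therefore locally CAT(0), and its boundary is $\pi_1$--injective. This proves the claim.

Next, $\|\QQ \setminus L\| = 0$ for every non-hyperbolic piece. In a Seifert fibered orbifold, a singular curve of order greater than $2$ is a fiber, so $\QQ \setminus L$ is Seifert fibered. A geometric orbifold that is neither hyperbolic nor Seifert fibered is either a Sol manifold or has a singular edge of order $2$ or $3$ \cite{Dunbar}, and the latter is excluded here.

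Summing over the hyperbolic pieces, and using Lemma \ref{Lem:unequal} and Theorem \ref{Thm:main}, we obtain
\[
V_3 \|N\| \geq \sum_\QQ \vol\big( p^{-1}(\QQ) \big) \geq k \sum_\QQ \vol(\QQ)
\geq c_n k \sum_\QQ \vol(\QQ \setminus L) \geq c_n k \, V_3 \|X \setminus L\| .
\]
For a piece disjoint from $L$, the third inequality holds simply because $c_n < 1$.
\end{proof}

\section{Symmetry groups of manifolds}\label{Sec:symmetry}

We close with the consequences for group actions. Let $V_8 = 3.6638\ldots$ denote the volume of the regular ideal octahedron.

\begin{theorem}\label{Thm:symmetry}
Let $G$ be a group of orientation-preserving isometries of a hyperbolic $3$--manifold $M$, and let $Z \neq \emptyset$ be the set of points with nontrivial stabilizer. Suppose that every nontrivial element of $G$ with a fixed point has order at least $n \geq 4$. Then $M \setminus Z$ is hyperbolic, and
\[
\vol(M) \: \geq \: c_n \vol(M \setminus Z),
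\]
with equality if and only if $M/G = \PP_n$. If $M$ has a cusp, or if $Z/G$ is disconnected, then $\vol(M) \geq c_n V_8 \, |G|$.
\end{theorem}

\begin{proof}
The quotient $\OO = M/G$ lies in $L_n$, and $M \setminus Z$ is a $|G|$--sheeted cover of $M_\OO$. So the first assertion is Theorem \ref{Thm:main} multiplied by $|G|$. Under either additional hypothesis, $M_\OO$ has at least two cusps. A theorem of Agol \cite{Agol} then gives $\vol(M_\OO) \geq V_8$.
\end{proof}

For $n = 4, 5, 6$, the constant $c_n V_8$ exceeds $0.915$, $1.691$, and $2.204$, respectively. The corresponding constants in \cite[Theorem 6.3]{AF2} are $0.69524$, $1.45034$, and $2.00606$.

\end{document}
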